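\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cl}{{\rm cl}}
\newcommand{\del}{\backslash}

\begin{document}

\title{A wheels-and-whirls theorem for $k$-connected matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A {\em $t$-spike} is a matroid whose ground set can be partitioned into pairs so that any $t$ of the pairs form both a circuit and a cocircuit. Let $k\ge 3$, and let $M$ be a $k$-connected matroid whose circuits and cocircuits all have at least $2k-2$ elements. We show that, if $|E(M)|$ exceeds a polynomial in $k$, then $M$ has a set of $k-1$ elements whose deletion or contraction is $k$-connected, unless $M$ is a $(k-1)$-spike. This was known for $k=3$. It proves a conjecture of Brettell, Campbell, Chun, Grace, and Whittle, with their hypothesis of $(2k-3)$-connectivity weakened to $k$-connectivity. Furthermore, we settle the more general conjecture of Brettell and Grace on $(s, t)$-spikes, which turns out to hold precisely when $\max\{s, t\}\le 2\min\{s, t\}-2$.
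\end{abstract}

\maketitle

\section{Introduction}

By Tutte's Wheels-and-Whirls Theorem~\cite{tut66}, a non-empty $3$-connected matroid that is neither a wheel nor a whirl has an element that can be deleted or contracted without losing $3$-connectivity. Wheels and whirls owe their exceptional status to their triangles and triads. If triangles and triads are forbidden, then one can usually remove two elements, and a new exception appears. Williams~\cite{wil15} proved that a $3$-connected matroid with at least $13$ elements, no triangles, and no triads has a pair of elements whose deletion or contraction is $3$-connected, unless it is a spike. In this paper, we prove the corresponding theorem for $k$-connected matroids for every $k\ge 3$.

Candidates for the exceptions in such a theorem have been studied in a series of papers~\cite{bre19a, bre19b, bg22, bst21}. Following Brettell, Semple, and Toft~\cite{bst21}, a matroid is {\em $(s, t)$-cyclic} if its ground set has a cyclic ordering in which every second interval of length $s$ is a circuit and every second interval of length $t$ is a cocircuit. Thus wheels and whirls are $(3, 3)$-cyclic, and spikes and swirls are $(4, 4)$-cyclic. The cyclic matroids that concern us are the following. A matroid is an {\em $(s, t)$-spike} if its ground set can be partitioned into at least $\max\{s, t\}$ pairs so that the union of any $s$ pairs is a circuit and the union of any $t$ pairs is a cocircuit. Listing the pairs one after another shows that an $(s, t)$-spike is $(2s, 2t)$-cyclic. A $(t, t)$-spike is called a {\em $t$-spike}, so the $2$-spikes are the usual tipless spikes.

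A sufficiently large $t$-spike $M$ is $(2t-1)$-connected, and its circuits and cocircuits have at least $2t$ elements~\cite[Lemmas~6.3 and~6.5]{bre19a}. However, every $t$-element set $X$ lies in a union of $t$ pairs. Therefore $M/X$ has a $t$-element circuit and $M\del X$ has a $t$-element cocircuit, and neither matroid is $(t+1)$-connected. Brettell, Campbell, Chun, Grace, and Whittle~\cite[Conjecture~1.3]{bre19a} conjectured that these properties characterise large $t$-spikes. Their conjecture is the case $s=t$ of the following conjecture of Brettell and Grace~\cite[Conjecture~1.3]{bg22}.

\begin{conjecture}
\label{conj}
Let $s$ and $t$ be positive integers. There is an integer $f(s, t)$ with the following property. Let $M$ be a $(2\min\{s, t\}-1)$-connected matroid on at least $f(s, t)$ elements in which every circuit has at least $2s$ elements and every cocircuit has at least $2t$ elements. Then
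\begin{enumerate}[{\rm (i)}]
\item $M/X$ is $(s+1)$-connected for some $s$-element set $X$;
\item $M\del X$ is $(t+1)$-connected for some $t$-element set $X$; or
\item $M$ is an $(s, t)$-spike.
\end{enumerate}
\end{conjecture}

The case $s=t=2$ is Williams's theorem and, as far as we know, no other case has been proved. When $s=t$ is large, the conjecture allows about half of the connectivity of $M$ to be lost. Our first main result shows that none need be lost.

\begin{theorem}
\label{main}
Let $k\ge 3$, and let $M$ be a $k$-connected matroid on at least $(3k)^{21}$ elements in which every circuit and every cocircuit has at least $2k-2$ elements. Then exactly one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item there is a $(k-1)$-element set $X$ such that $M\del X$ or $M/X$ is $k$-connected;
\item $M$ is a $(k-1)$-spike.
\end{enumerate}
\end{theorem}

\noindent Taking $k=t+1$ proves the conjecture in~\cite{bre19a} for all $t\ge 2$. We will show that, for every $k\ge 3$, the theorem becomes false if $2k-2$ is replaced by $2k-3$. On the other hand, we have not tried to optimise the bound $(3k)^{21}$, and we do not know whether a linear bound suffices.

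Our second main result allows $s$ and $t$ to differ.

\begin{theorem}
\label{general}
Let $s$ and $t$ be integers exceeding one, let $t_1=\min\{s, t\}$ and $t_2=\max\{s, t\}$, and suppose that $t_2\le 2t_1-2$. Let $M$ be a $(t_2+1)$-connected matroid in which every circuit has at least $2s$ elements and every cocircuit has at least $2t$ elements. If $|E(M)|$ is sufficiently large in terms of $s$ and $t$, then one of the outcomes {\rm (i)--(iii)} of Conjecture~\ref{conj} holds.
\end{theorem}

If $t_2\le 2t_1-2$, then a $(2t_1-1)$-connected matroid is $(t_2+1)$-connected, and so Theorem~\ref{general} implies Conjecture~\ref{conj}. For all other values of $s$ and $t$, we construct counterexamples. This gives the next corollary.

\begin{corollary}
\label{exact}
Conjecture~\ref{conj} holds for $s$ and $t$ if and only if $\max\{s, t\}\le 2\min\{s, t\}-2$.
\end{corollary}

For $3$-connected matroids, Williams's theorem has been extended to allow triangles and triads~\cite{bst24}, and to retain a prescribed minor~\cite{bww18}. There are also chain theorems for relaxed forms of $4$-connectivity, such as those in~\cite{cmo11, gw01}. Closest to the present work are the main results of~\cite{bre19a, bg22}, which show that a large matroid is an $(s, t)$-spike if every $s$-element set is in a $2s$-element circuit and every $t$-element set is in a $2t$-element cocircuit. From these papers we borrow the plan of finding many disjoint cocircuits, then part of a spike, and then the whole spike. We cannot apply their results, since a set may fail to be removable because of a separation with two large sides, without lying in a small circuit or cocircuit. Our starting point for dealing with such separations is a form of a theorem of Costalonga, Deng, and Zhou~\cite{cdz18}.

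The remainder of the paper is arranged as follows. After some preliminaries, Section~\ref{props} examines how the removal of a set can fail. The proof of Theorem~\ref{main} is in Section~\ref{mainproof}. Most of that section is written for general $s$ and $t$, and Theorem~\ref{general} is deduced from it in Section~\ref{generalproof}. The counterexamples are given in Section~\ref{counter}. For undefined terms, we refer to Oxley~\cite{ox11}.

\section{Preliminaries}
\label{prelims}

We often omit the braces around a singleton. A {\em pair} is a $2$-element set, and a set $X$ {\em splits} a pair $P$ if $|X\cap P|=1$. We refer to the fact that a circuit and a cocircuit never have exactly one common element as {\em orthogonality}.

Let $N$ be a matroid. For subsets $A$ and $B$ of $E(N)$, let
$$\rho(A, B)=r(A)+r(B)-r(N),$$
so that the connectivity function of $N$ is $\lambda(A)=\rho(A, E(N)-A)$. Connectivity always means Tutte connectivity. Thus $N$ is $(u+1)$-connected if $\lambda(A)\ge \min\{|A|, |E(N)-A|, u\}$ for all $A\subseteq E(N)$. By submodularity,
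\begin{equation}
\label{uncross}
\rho(A\cap A', B\cup B')+\rho(A\cup A', B\cap B')\le \rho(A, B)+\rho(A', B')
\end{equation}
for all subsets $A$, $B$, $A'$, and $B'$ of $E(N)$. For the first lemma, see~\cite[Section~8.2]{ox11}.

\begin{lemma}
\label{standard}
Let $N$ be a $(u+1)$-connected matroid on at least $2u$ elements. Then every circuit and every cocircuit of $N$ has at least $u+1$ elements. Moreover, $N\del e$ and $N/e$ are $u$-connected for all $e\in E(N)$.
\end{lemma}

Let $e\in E(N)$, and let $(A, B)$ be a partition of $E(N)-e$. If $|A|, |B|\ge u$ and $\rho(A, B)\le u-1$, then each of $A$ and $B$ is a {\em $u$-witness} for $e$, and these two witnesses are {\em complementary}.

\begin{lemma}
\label{witness}
Let $u\ge 2$, let $N$ be a $(u+1)$-connected matroid on at least $2u$ elements, and let $e\in E(N)$. Then
\begin{enumerate}[{\rm (i)}]
\item $N\del e$ is $(u+1)$-connected if and only if $e$ has no $u$-witness, and
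\item if $A$ is a $u$-witness for $e$, then $e\notin \cl(A)$, and $e$ is in a cocircuit contained in $A\cup e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{standard}, $N\del e$ is $u$-connected and has rank $r(N)$. This gives (i). Now let $A$ and $B$ be complementary $u$-witnesses for $e$. If either set spans $e$, then adding $e$ to that set gives a $u$-separation of $N$. So neither does. In particular, some hyperplane contains $B$ but not $e$, and (ii) follows.
\end{proof}

Costalonga, Deng, and Zhou~\cite{cdz18} proved that if no element of a circuit can be deleted from a $k$-connected matroid while keeping $k$-connectivity, where $k\ge 4$, then the circuit intersects a cocircuit with at most $2k-3$ elements. The next lemma is a form of their theorem that provides a small witness. We include a proof of this form.

\begin{lemma}
\label{critical}
Let $u\ge 2$, let $N$ be a $(u+1)$-connected matroid on at least $2u$ elements, and let $C$ be a circuit of $N$. If there is no $e\in C$ for which $N\del e$ is $(u+1)$-connected, then some element of $C$ has a $u$-witness with at most $2u-2$ elements.
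\end{lemma}

\begin{proof}
By Lemma~\ref{witness}(i), every element of $C$ has a $u$-witness. Choose $e\in C$ and complementary $u$-witnesses $A$ and $B$ for $e$ so that $|A|$ is a minimum, and suppose that $|A|\ge 2u-1$. By Lemma~\ref{witness}(ii) and orthogonality, there is an element $f\in C\cap A$. Let $A'$ and $B'$ be complementary $u$-witnesses for $f$, where $e\in B'$. Then $|A|=|A\cap A'|+|A\cap B'|+1$. As $|A'|\ge |A|$ and $|B'|\ge |A|$, it follows that
$$|B\cap A'|\ge |A\cap B'|+1 \quad\mbox{and}\quad |B\cap B'|\ge |A\cap A'|.$$

First suppose that $|A\cap A'|\ge u$. Then $|B\cap B'|\ge u$, and so $\lambda(B\cap B')\ge u$. The complement of $B\cap B'$ is $A\cup A'\cup e$, so $\rho(A\cup A', B\cap B')\ge u-1$. By~(\ref{uncross}), we have $\rho(A\cap A', B\cup B')\le u-1$. Hence $A\cap A'$ is a $u$-witness for $f$, contradicting the choice of $A$.

Therefore $|A\cap A'|\le u-1$, and so $|A\cap B'|\ge u-1$ and $|B\cap A'|\ge u$. Thus $\rho(A\cup B', B\cap A')=\lambda(B\cap A')\ge u$. Applying~(\ref{uncross}) with $A'$ and $B'$ interchanged gives
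$$\rho(A\cap B', B\cup A')\le u-2.$$
These two sets partition $E(N)-\{e, f\}$. If $|A\cap B'|\ge u$, then adding $e$ to the second set shows that $A\cap B'$ is a $u$-witness for $f$. If $|A\cap B'|=u-1$, then $(A\cap B')\cup f$ is a $u$-witness for $e$ with $u$ elements. Each case contradicts the choice of $A$, and this completes the proof.
\end{proof}

The next two lemmas produce disjoint circuits. They are quantitative versions of~\cite[Lemmas~3.1 and~3.2]{bre19a}.

\begin{lemma}
\label{core}
Let $K, S_1, S_2, \ldots, S_n$ be pairwise disjoint sets in a matroid, where $n>|K|$. Suppose that, for each $i$, some circuit contained in $K\cup S_i$ intersects $S_i$. Then $S_1\cup S_2\cup \cdots\cup S_n$ is dependent.
\end{lemma}

\begin{proof}
Let $S$ be this union. Then $r(S)\le r(K\cup S)\le |K|+\sum_{i=1}^n(|S_i|-1)<|S|$.
\end{proof}

\begin{lemma}
\label{disjoint}
If a matroid has at least $(\ell^2m)^{\ell}$ circuits of size $\ell$, then it has $m$ pairwise disjoint circuits, each with at most $\ell^2$ elements.
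\end{lemma}

\begin{proof}
By the Sunflower Lemma of Erd\H{o}s and Rado~\cite{er60}, among any more than $\ell!(\mu-1)^{\ell}$ distinct sets of size $\ell$, there are $\mu$ whose pairwise intersections are all equal to the same set $K$, where $|K|<\ell$. Apply this with $\mu=\ell m$, remove $K$ from each of the resulting circuits, and divide the sets that remain into $m$ groups of $\ell$. By Lemma~\ref{core}, the union of each group contains a circuit.
\end{proof}

As in~\cite{bre19a}, a collection of pairwise disjoint pairs is a {\em $u$-echidna} of $N$ if the union of any $u$ of its members is a circuit. It is a {\em $u$-coechidna} if it is a $u$-echidna of $N^*$.

\begin{lemma}
\label{nosplit}
Let $\mathcal S$ be a $u$-echidna. Then no cocircuit with at most $|\mathcal S|-u+1$ elements splits a member of $\mathcal S$.
\end{lemma}

\begin{proof}
Such a cocircuit is disjoint from some $u-1$ members of $\mathcal S$. These members, together with a member that is split, would form a circuit that violates orthogonality.
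\end{proof}

\begin{lemma}
\label{exchange}
Let $N$ be a matroid whose circuits all have at least $2u$ elements. Let $\mathcal S$ be a collection of pairwise disjoint pairs, and let $\mathcal K$ consist of $u-1$ members of $\mathcal S$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item $P\cup \bigcup\mathcal K$ is a circuit for all $P\in \mathcal S-\mathcal K$, and
\item no circuit with at most $2u+1$ elements splits a member of $\mathcal K$.
\end{enumerate}
Then $\mathcal S$ is a $u$-echidna.
\end{lemma}

\begin{proof}
Let $\mathcal T$ consist of $u$ members of $\mathcal S$, and let $T=\bigcup\mathcal T$. We show that $T$ is a circuit by induction on $|\mathcal T-\mathcal K|$. If $|\mathcal T-\mathcal K|=1$, this is (i). Otherwise, choose distinct $P, P'\in \mathcal T-\mathcal K$, and choose $S\in \mathcal K-\mathcal T$. By the induction assumption, $(T-P)\cup S$ and $(T-P')\cup S$ are circuits. Eliminating an element of $S$ gives a circuit with at most $2u+1$ elements. By (ii), this circuit is contained in $T$. As $|T|=2u$, it equals $T$.
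\end{proof}

\section{Properties of Obstructions}
\label{props}

Throughout this section and the next, $s$ and $t$ are integers satisfying
$$2\le s\le t\le 2s-2.$$
A set $X$ of elements of a matroid $M$ is {\em contractible} if $M/X$ is $(s+1)$-connected, and is {\em deletable} if $M\del X$ is $(t+1)$-connected. We call $M$ an {\em $(s, t)$-obstruction} if each of the following holds:
\begin{enumerate}[(i)]
\item $M$ is $(t+1)$-connected and has at least $3t$ elements;
\item every circuit has at least $2s$ elements, and every cocircuit has at least $2t$ elements; and
\item no $s$-element set is contractible, and no $t$-element set is deletable.
\end{enumerate}
In an $(s, t)$-obstruction, the empty set is both contractible and deletable. Also, as $2s\ge t+2$, every set of at most $t+1$ elements is independent. Note that the dual of a $(t, t)$-obstruction is a $(t, t)$-obstruction.

\begin{lemma}
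\label{contract}
Let $M$ be an $(s, t)$-obstruction, let $X$ be a contractible set with $|X|\le s-1$, and let $D$ be a cocircuit disjoint from $X$. Suppose that there is no $e\in D$ for which $X\cup e$ is contractible. Then $|X|=s-1$, and some $2s$-element circuit contains $X$ and intersects $D$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{critical} to the circuit $D$ of $N=M^*\del X$ with $u=s$. This gives $e\in D$ and complementary $s$-witnesses $A$ and $B$ for $e$ in $N$ with $|A|\le 2s-2$. As $|A|<2t$, the set $A$ is independent in $N$, and so
$$r_N(B)\le r(N)+s-1-|A|.$$
Let $A_0$ be an $s$-element subset of $A$. Then $B\cup (A-A_0)$ does not span $M^*$, so its complement $A_0\cup X\cup e$ contains a circuit of $M$. But $|A_0\cup X\cup e|\le 2s$. Hence equality holds, and this set is a circuit.
\end{proof}

The proof of the next lemma uses the Bixby--Coullard inequality (see~\cite{ox11}), which is a special case of~(\ref{uncross}).

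\begin{lemma}
\label{single}
Let $e$ be an element of an $(s, t)$-obstruction $M$. Then either $e$ is contractible, or $s=t$ and $e$ is deletable.
\end{lemma}

\begin{proof}
If $s<t$, then $e$ is contractible by Lemma~\ref{standard}. So let $s=t$, and suppose that $e$ is neither deletable nor contractible. Then $e$ has complementary $t$-witnesses $A$ and $B$ in $M$, and complementary $t$-witnesses $Y$ and $Z$ in $M^*$. By Lemma~\ref{witness}(ii), each of these four sets has at least $2t-1$ elements. Since $\lambda_{M/e}(Y)\le t-1$, we have $\rho(Y\cup e, Z\cup e)\le t$ in $M$. Therefore, by~(\ref{uncross}),
$$\lambda(A\cap Y)+\lambda(B\cap Z)\le 2t-1,$$
and so one of $A\cap Y$ and $B\cap Z$ has at most $t-1$ elements. Similarly, so does one of $A\cap Z$ and $B\cap Y$. The union of these two small sets is one of $A$, $B$, $Y$, and $Z$, a contradiction.
\end{proof}

When $s<t$, a small witness arising from a deletion need not be independent, and so Lemma~\ref{contract} has no immediate dual. The last lemma of the section takes the place of this dual. A pair in an $(s, t)$-obstruction is {\em tied} if it is split by no cocircuit with at most $3t$ elements.

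\begin{lemma}
\label{delete}
Let $M$ be an $(s, t)$-obstruction, and let $P_1, P_2, \ldots, P_j$ be pairwise disjoint tied pairs, where $j\le t$. Suppose that there are pairwise disjoint cocircuits $D_2, D_3, \ldots, D_j$, each disjoint from $P_1$, such that $P_i\subseteq D_i$ for all $i\ge 2$. Let $X=\{x_1, x_2, \ldots, x_j\}$, where $x_i\in P_i$ for all $i$. If $X-x_j$ is deletable, and $x_j$ has a $t$-witness $A$ in $M\del (X-x_j)$ with $|A|\le 2t-2$, then $j=t$ and $P_1\cup P_2\cup \cdots\cup P_t$ is a cocircuit.
\end{lemma}

\begin{proof}
Let $P_i=\{x_i, y_i\}$, and let
$$\nu=r(M)-r(E(M)-(A\cup X)),$$
which is the nullity of $A\cup X$ in $M^*$. As $X$ is coindependent and $A$ is a $t$-witness, $r(A)\le t-1+\nu$. Since $|A|\ge t$, we also have $r(A)\ge t$, and so $\nu\ge 1$.

Let $I$ be the set of indices $i$ such that $x_i$ is in a cocircuit contained in $A\cup X$, and let $h=|I|$. Then $T=A\cup \{x_i: i\in I\}$ also has nullity $\nu$ in $M^*$. As $A$ is coindependent, $\nu\le h$. Since $|A\cup X|<3t$, no cocircuit contained in $A\cup X$ splits any $P_i$. In particular, $y_i\in A$ for all $i\in I$. Now remove $\nu-1$ of the elements $x_i$ from $T$. The remaining set contains a cocircuit, and this cocircuit avoids the corresponding $\nu-1$ elements $y_i$. Therefore
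\begin{equation}
\label{size}
2t\le |A|+h-2(\nu-1).
\end{equation}
As $|A|\le 2t-2$, it follows that $h\ge 2\nu\ge 2$.

Let $i_0$ be the least member of $I$. The $h-1$ sets $A\cap D_i$, where $i\in I-i_0$, are pairwise disjoint non-empty subsets of $A-y_{i_0}$. Let $A_0$ be obtained from $A$ by removing the $\nu-1$ smallest of them. Each removal lowers the rank, as each $D_i$ is a cocircuit. Thus $r(A_0)\le t$, and so $|A_0|\le t$. Using~(\ref{size}), we get
$$t-1\ge |A_0|-1\ge (|A|-1)\,\frac{h-\nu}{h-1}\ge (2t-h+2\nu-3)\,\frac{h-\nu}{h-1}.$$
The inequality between the first and last terms rearranges to
$$(t-1-h+\nu)(h-2\nu+1)\le 0.$$
The second factor is positive, so $h-\nu\ge t-1$. Hence $h=j=t$ and $\nu=1$. Thus $A=A_0$, and so $A=\{y_1, y_2, \ldots, y_t\}$. Therefore $T=P_1\cup P_2\cup \cdots\cup P_t$. As $T$ has $2t$ elements and contains a cocircuit, it is a cocircuit.
\end{proof}

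\section{Proof of Theorem~\ref{main}}
\label{mainproof}

We shall show that an $(s, t)$-obstruction with many disjoint small cocircuits is an $(s, t)$-spike. The first step is to find tied pairs inside these cocircuits.

\begin{lemma}
\label{pairs}
Let $M$ be an $(s, t)$-obstruction, and let $L$ be a positive integer. Suppose that $M$ has $3t^2L^3$ pairwise disjoint cocircuits, each with at most $L$ elements. Then there is a non-negative integer $c$ and a collection $\mathcal P$ of at least $c+32t^2$ tied pairs such that
\begin{enumerate}[{\rm (i)}]
\item the members of $\mathcal P$ are contained in pairwise disjoint cocircuits, one for each member, and
\item the union of any $c+1$ members of $\mathcal P$ is dependent.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $L\ge 2t\ge 4$. From the given cocircuits, set aside $2tL^2$ groups, each consisting of $s-1$ cocircuits. Let $K$ be the union of all the cocircuits set aside, and let $c=|K|$. Then $c\le 2t^2L^3$. Let $\mathcal D$ be the collection of the remaining cocircuits. Then
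$$|\mathcal D|-c\ge 3t^2L^3-2t^2L^2-2t^2L^3=t^2L^2(L-2)\ge 32t^2.$$

Let $G$ be one of the groups. By Lemma~\ref{contract}, a contractible set with at most $s-2$ elements can be extended by an element of any cocircuit disjoint from it. Hence there is a contractible set $X_G$ consisting of one element from each cocircuit in $G$. Let $D\in \mathcal D$. As no $s$-element set is contractible, Lemma~\ref{contract} gives a $2s$-element circuit $C(G, D)$ that contains $X_G$ and intersects $D$. By orthogonality, $C(G, D)$ consists of two elements of $D$ and two elements of each cocircuit in $G$.

Fix $D\in \mathcal D$. Since $D$ contains fewer than $L^2/2$ pairs, there is a pair $P_D$ that equals $C(G, D)\cap D$ for more than $4t$ groups $G$. For these groups, the sets $C(G, D)-P_D$ are pairwise disjoint. A cocircuit with at most $3t$ elements avoids one of them and so, by orthogonality, does not split $P_D$. Thus $P_D$ is tied.

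Let $\mathcal P=\{P_D: D\in \mathcal D\}$. Then (i) holds. Furthermore, $P_D$ is in a circuit contained in $K\cup P_D$ for all $D\in \mathcal D$, and so (ii) follows from Lemma~\ref{core}.
\end{proof}

\begin{lemma}
\label{echidna}
Under the hypotheses of Lemma~\ref{pairs}, there is a collection of at least $5t^2$ pairs that is both an $s$-echidna and a $t$-coechidna of $M$.
\end{lemma}

\begin{proof}
Let $c$ and $\mathcal P$ be as in Lemma~\ref{pairs}. Among the deletable sets consisting of at most $t-1$ elements taken from distinct members of $\mathcal P$, let $X$ be a largest one. Let $\mathcal K$ consist of the members of $\mathcal P$ that intersect $X$. If $e$ is in a member of $\mathcal P-\mathcal K$, then $X\cup e$ is not deletable, either by the choice of $X$ or because it has $t$ elements.

Consider any $c+1$ members of $\mathcal P-\mathcal K$. Their union contains a circuit. By Lemma~\ref{critical}, some element of this circuit has a $t$-witness in $M\del X$ with at most $2t-2$ elements. Let $P$ be the member of $\mathcal P$ containing this element. By Lemmas~\ref{pairs}(i) and~\ref{delete}, we have $|\mathcal K|=t-1$, and $P\cup \bigcup\mathcal K$ is a cocircuit. It follows that $P\cup \bigcup\mathcal K$ is a cocircuit for all but at most $c$ members $P$ of $\mathcal P-\mathcal K$. Let $\mathcal S$ be obtained from $\mathcal P$ by discarding the exceptions. Then $|\mathcal S|\ge 32t^2$. As the members of $\mathcal K$ are tied, Lemma~\ref{exchange} applied to $M^*$ shows that $\mathcal S$ is a $t$-coechidna.

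We now repeat the argument using contraction. By the dual of Lemma~\ref{nosplit}, no circuit with at most $3t$ elements splits a member of $\mathcal S$. Among the contractible sets consisting of at most $s-1$ elements taken from distinct members of $\mathcal S$, let $X'$ be a largest one. Let $\mathcal K'$ consist of the members of $\mathcal S$ that intersect $X'$. Any $t$ members of $\mathcal S-\mathcal K'$ form a cocircuit to which Lemma~\ref{contract} applies. Therefore $|\mathcal K'|=s-1$, and some $2s$-element circuit contains $X'$ and intersects one of these $t$ members, say $P$. This circuit splits no member of $\mathcal S$, so it is $P\cup \bigcup\mathcal K'$. Hence, after discarding at most $t-1$ members of $\mathcal S-\mathcal K'$, we can apply Lemma~\ref{exchange} to obtain an $s$-echidna. It is still a $t$-coechidna, and it has at least $5t^2$ members.
\end{proof}

The next lemma shows that such a collection spreads to the whole ground set.

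\begin{lemma}
\label{spread}
Let $M$ be an $(s, t)$-obstruction. If some collection of at least $5t^2$ pairs is both an $s$-echidna and a $t$-coechidna of $M$, then $M$ is an $(s, t)$-spike.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be a largest such collection, and call its members {\em arms}. By Lemma~\ref{nosplit} and its dual, no circuit or cocircuit with at most $3t$ elements splits an arm. Suppose that some element $e$ is in no arm. By Lemma~\ref{single}, and replacing $M$ with $M^*$ if necessary when $s=t$, we may assume that $e$ is contractible.

We first find a partner for $e$. Starting with $\{e\}$, add elements from distinct arms, one at a time, for as long as the set can be kept contractible. The resulting set $X$ has at most $s-1$ elements. Apply Lemma~\ref{contract} to $X$ and a union of $t$ arms disjoint from $X$. Then $|X|=s-1$, and there is a $2s$-element circuit that contains $e$ and intersects at least $s-1$ arms. As this circuit splits no arm, it consists of $s-1$ arms and a pair $P=\{e, e'\}$, where $e'$ is in no arm. By Lemma~\ref{exchange}, $\mathcal A\cup \{P\}$ is an $s$-echidna. In particular, by Lemma~\ref{nosplit}, $P$ is tied.

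We next show that $e$ or $e'$ is deletable. Suppose not. Let $A$ and $B$ be complementary $t$-witnesses for $e$ with $e'\in A$, and let $A'$ and $B'$ be complementary $t$-witnesses for $e'$ with $e\in A'$. By Lemma~\ref{witness}(ii),
\begin{equation}
\label{big}
|A|\ge 2t-1 \quad\mbox{and}\quad |A'|\ge 2t-1.
\end{equation}

Assume that $A$ splits $t+1$ arms. Contract $s-1$ other arms, and delete a further $t-1$ arms. In the resulting minor, each of the $t+1$ split arms is both a circuit and a cocircuit, and so is a component. As the connectivity function does not increase under taking minors, $\lambda(A)\ge t+1$. But $\lambda(A)\le \rho(A, B)+1\le t$. Hence $A$ splits at most $t$ arms. Furthermore, as $e'\in A$ and $e\notin \cl(A)$, the set $A$ contains at most $s-2$ arms. Therefore $B$ contains all but at most $2t-2$ arms, and likewise so does $B'$. Thus $B\cap B'$ contains at least $t$ arms. Consequently, $\lambda(B\cap B')\ge t$, and
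\begin{equation}
\label{span}
e'\in \cl(B\cup e) \quad\mbox{and}\quad e\in \cl(B'\cup e').
\end{equation}

The complement of $B\cap B'$ is $A\cup A'$ and so, by~(\ref{uncross}),
$$\rho(A\cap A', B\cup B')\le t-2.$$
The complement of $A\cap A'$ is $B\cup B'\cup P$ which, by~(\ref{span}), has rank at most $r(B\cup B')+1$. Hence $\lambda(A\cap A')\le t-1$, and so $|A\cap A'|\le t-1$. Now $(A\cap A')\cup P$ has fewer than $2t$ elements, so its complement $B\cup B'$ is spanning. Therefore
$$|A\cap A'|=r(A\cap A')=\rho(A\cap A', B\cup B')\le t-2.$$
Next, by~(\ref{span}), we have $\rho(A\cap B', B\cup A')=\lambda(A\cap B')$ and $\rho(A\cup B', B\cap A')=\lambda(B\cap A')$. By~(\ref{uncross}), the sum of these two terms is at most $2t-2$. So one of $A\cap B'$ and $B\cap A'$ has at most $t-1$ elements. But then one of
$$A=(A\cap A')\cup (A\cap B')\cup e' \quad\mbox{and}\quad A'=(A\cap A')\cup (B\cap A')\cup e$$
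has at most $2t-2$ elements, contradicting~(\ref{big}). Thus some element $f$ of $P$ is deletable.

Starting with $\{f\}$, add elements from distinct arms, one at a time, for as long as the set can be kept deletable. The resulting set $X'$ has at most $t-1$ elements. Let $C$ be a union of $s$ arms disjoint from $X'$. By Lemma~\ref{critical}, some $x\in C$ has a $t$-witness in $M\del X'$ with at most $2t-2$ elements. At most $t-1$ arms intersect $X'\cup x$. By adding $t-1$ further arms to each of them, we obtain pairwise disjoint cocircuits that avoid $P$. So Lemma~\ref{delete} applies with $P_1=P$, and shows that the union of $P$ with some $t-1$ arms is a cocircuit. By Lemma~\ref{exchange} applied to $M^*$, the $s$-echidna $\mathcal A\cup \{P\}$ is also a $t$-coechidna. This contradicts the choice of $\mathcal A$. Hence every element is in an arm, and $M$ is an $(s, t)$-spike.
\end{proof}

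Combining the last two lemmas gives the following.

\begin{proposition}
\label{key}
Let $M$ be an $(s, t)$-obstruction. If, for some positive integer $L$, there are $3t^2L^3$ pairwise disjoint cocircuits of $M$, each with at most $L$ elements, then $M$ is an $(s, t)$-spike.
\end{proposition}

It remains to supply the disjoint cocircuits.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $s=t=k-1$. We saw in the introduction that (i) and (ii) cannot both hold. Suppose that (i) fails. Then $M$ and $M^*$ are $(t, t)$-obstructions and, by duality, we may assume that $r(M)\ge \frac{1}{2}|E(M)|$.

Let $X$ be a contractible set with $|X|\le t-1$. If $|X|\le t-2$, let $F(X)$ be the set of elements $e\notin X$ such that $X\cup e$ is contractible. If $|X|=t-1$, let $F(X)$ be the set of elements $e\notin X$ such that $X\cup e$ is contained in a $2t$-element circuit. In both cases, Lemma~\ref{contract} implies that $X\cup F(X)$ intersects every cocircuit, and so is spanning. Thus $|F(X)|\ge r(M)-t+1$.

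Hence there are at least $(r(M)-t+1)^t$ sequences $(x_1, x_2, \ldots, x_t)$ such that $x_i\in F(\{x_1, \ldots, x_{i-1}\})$ for all $i$. Each of these sequences lies in a $2t$-element circuit, and each such circuit contains at most $(2t)^t$ of them. As $r(M)\ge \frac{1}{2}(3t)^{21}$, the number of $2t$-element circuits of $M$ is therefore at least
$$\left(\frac{r(M)-t+1}{2t}\right)^t\ge \left(768t^{10}\right)^{2t}.$$
Let $L=4t^2$ and $m=3t^2L^3$, so that $(2t)^2m=768t^{10}$. By Lemma~\ref{disjoint}, $M$ has $m$ pairwise disjoint circuits, each with at most $L$ elements. By Proposition~\ref{key}, $M^*$ is a $t$-spike, and hence so is $M$.
\end{proof}

\section{Proof of Theorem~\ref{general}}
\label{generalproof}

When $s<t$, the dual of an obstruction is not available to us, and we find the disjoint cocircuits by a cruder count. The resulting bound on $|E(M)|$ has the form $t^{O(t)}$.

\begin{proof}[Proof of Theorem~\ref{general}]
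Replacing $M$ with $M^*$ interchanges $s$ and $t$, so we may assume that $s\le t$. Let
$$L=9t^2, \qquad m=3t^2L^3, \qquad g=t+9t^2(9t^2m)^{3t}.$$
Suppose that $|E(M)|\ge 3t^2g^4$, and that outcomes (i) and (ii) fail. Then $M$ is an $(s, t)$-obstruction.

If $r^*(M)<g$, then every $g$-element set contains a cocircuit. So $M$ has $3t^2g^3$ pairwise disjoint cocircuits with at most $g$ elements each, and the theorem follows from Proposition~\ref{key}.

Now assume that $r^*(M)\ge g$. Let $U$ be the union of the cocircuits of $M$ with at most $3t$ elements, and let $X$ be a largest deletable set with at most $t-1$ elements. By Lemma~\ref{critical}, every circuit of $M\del X$ contains an element $e$ that has a $t$-witness $A$ in $M\del X$ with $|A|\le 2t-2$. By Lemma~\ref{witness}(ii), $e$ is in a cocircuit of $M$ contained in $A\cup X\cup e$, and so $e\in U$. Thus $U\cup X$ intersects every circuit of $M$, and so
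$$|U|\ge r^*(M)-t\ge 9t^2(9t^2m)^{3t}.$$
It follows that, for some $\ell\le 3t$, there are at least $(9t^2m)^{3t}\ge (\ell^2m)^{\ell}$ cocircuits of size $\ell$. By the dual of Lemma~\ref{disjoint}, $M$ has $m$ pairwise disjoint cocircuits with at most $L$ elements each. By Proposition~\ref{key}, $M$ is an $(s, t)$-spike.
\end{proof}

\section{Counterexamples}
\label{counter}

We first show that Conjecture~\ref{conj} fails for all $s$ and $t$ not covered by Theorem~\ref{general}. By duality, it suffices to consider $t\ge 2s-1$, and so the next proposition completes the proof of Corollary~\ref{exact}. The use of zero-sum sets in the construction goes back to Graham and Sloane~\cite{gs80}.

\begin{proposition}
Let $s$ and $t$ be positive integers with $t\ge 2s-1$. For every sufficiently large even integer $n$, there is a $(2s-1)$-connected matroid $M$ on $n$ elements, with all circuits of size at least $2s$ and all cocircuits of size at least $2t$, that satisfies none of the outcomes of Conjecture~\ref{conj}.
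\end{proposition}

\begin{proof}
If $s=1$, then $U_{1, n/2}\oplus U_{1, n/2}$ has these properties. So assume that $s\ge 2$. Let $Y$ and $Z$ be the sets of even and odd elements of $\mathbb Z_n$, respectively. A {\em block} is a $2s$-element subset of $\mathbb Z_n$ with sum zero that has at least two elements in each of $Y$ and $Z$. Two blocks cannot differ by the exchange of a single element. Therefore any two distinct sets among $Y$, $Z$, and the blocks have at most $2s-2$ common elements. It follows that these sets are the dependent hyperplanes of a rank-$2s$ paving matroid $M$ on $\mathbb Z_n$ (see~\cite[Section~2.1]{ox11}).

Every circuit of $M$ has at least $2s$ elements, and every cocircuit has at least $\frac{n}{2}>2t$ elements. In particular, $M$ is not an $(s, t)$-spike. Let $(A, B)$ be a partition of $\mathbb Z_n$ with $|A|\le |B|$. If $B$ is spanning, then $\lambda(A)=r(A)\ge \min\{|A|, 2s-1\}$. Otherwise, $\{A, B\}=\{Y, Z\}$ and $\lambda(A)=2s-2$. Thus $M$ is $(2s-1)$-connected. Moreover, as $2s-2\le t-1$, the partition $(Y-X, Z-X)$ is a $t$-separation of $M\del X$ for every $t$-element set $X$. So outcome (ii) fails.

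Lastly, let $X$ be an $s$-element set. We show that $X$ is contained in a $2s$-element circuit. Then $M/X$ has an $s$-element circuit, and outcome (i) fails by Lemma~\ref{standard}. If $X\subseteq Y$ or $X\subseteq Z$, such a circuit clearly exists. Otherwise, let $b$ be the least even integer with $b\ge |X\cap Z|$, so that $2\le b\le s$. Prescribe the parities of $s$ new elements so that, together with $X$, there will be exactly $b$ odd elements. Choose the first $s-2$ of them arbitrarily. As $b$ is even, there are $\frac{n}{2}$ ways to give the last two the prescribed parities and make the total sum zero. Fewer than $4s$ of these ways repeat an element. Hence $X$ is contained in a block, as required.
\end{proof}

We end by showing that the bound $2k-2$ in Theorem~\ref{main} is best possible. When $k=3$, the example is a spike with a tip and a cotip, which appears in~\cite[Section~7]{bww18}.

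\begin{proposition}
For all $k\ge 3$, there are arbitrarily large $k$-connected matroids, with all circuits and cocircuits of size at least $2k-3$, that satisfy neither outcome of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $t=k-1$. There are arbitrarily large $t$-spikes~\cite{bre19a, bg22} and, by the properties recalled in the introduction, a large $t$-spike $S$ is a $(t, t)$-obstruction. By Lemma~\ref{contract} with $X=\emptyset$, there is a pair $\{x, x'\}$ of the spike such that $S/x$ is $k$-connected. A union of $t$ other pairs contains a circuit $C$ of $S/x$. Every cocircuit of $S/x$ has at least $2t$ elements and so, by Lemma~\ref{witness}(ii), every $t$-witness in $S/x$ has at least $2t-1$ elements. Therefore, by Lemma~\ref{critical}, there is an element $y\in C$ such that $M=S/x\del y$ is $k$-connected. Let $\{y, y'\}$ be the pair containing $y$.

Every circuit and every cocircuit of $M$ has at least $2t-1=2k-3$ elements. If $W$ is a union of $t-1$ pairs other than $\{x, x'\}$ and $\{y, y'\}$, then $W\cup x'$ is a circuit of $M$ and $W\cup y'$ is a cocircuit of $M$. As $M$ is large and has a $(2t-1)$-element circuit, it is not a $t$-spike. Now let $X$ be a $t$-element subset of $E(M)$. For some choice of $W$, the circuit $W\cup x'$ contains at least $t-1$ elements of $X$. Thus $M/X$ has a circuit with at most $t$ elements, and so is not $k$-connected. Dually, $M\del X$ is not $k$-connected.
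\end{proof}

\end{document}
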